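\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\ri}{{\rm i}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\Img}{\mathop{\rm Im}}
\newcommand{\const}{{\rm const}}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{remark}{\sc Remark}
\newenvironment{proof}[1][]{\par\noindent P~r~o~o~f#1.~}{\hfill$\Box$\par\medskip}

\title{\normalsize\bf CONVERGENCE OF THE TIME-CONVOLUTIONLESS EXPANSION\\
FOR GAUSSIAN BATHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
We study the expansion of the time-local generator of an open quantum
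system in powers of its coupling to a Gaussian bath. For exponentially
decaying bath correlations we prove convergence uniformly in time, with
an explicit radius independent of the system. Under mild regularity
assumptions this condition is necessary: without it, at every non-zero
coupling some four-level system has a singular dynamical map. For slowly
decaying correlations we bound the best accuracy of a time-local
equation from both sides. For Ornstein--Uhlenbeck noise we show that the
critical Kubo number is $1/2$.
\end{quote}

\section{Introduction}
\label{Intro}

Let a quantum system with a separable Hilbert space $\cH$ be coupled to
a bath, the Hamiltonian in the interaction picture being
\begin{equation}
\label{Ham}
\lambda\sum_{a=1}^m S_a(t)\otimes B_a(t),\qquad \sum_{a=1}^m S_a(t)^2\leq I .
\end{equation}
The operators $S_a(t)$ are self-adjoint and strongly continuous in
$t\in\R$. We call any such family a {\em system}. It is {\em autonomous}
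if $S_a(t)=e^{\ri tH}S_ae^{-\ri tH}$ with a self-adjoint, possibly
unbounded, $H$. The bath is Gaussian: the fields $B_a(t)$ are centered
and obey the bosonic Wick rule with the correlation matrix
$C_{ab}(t-s)=\langle B_a(t)B_b(s)\rangle$, $C\not\equiv0$. For a product
initial state, the reduced evolution from time $0$ to time $t$ is an
operator $\Phi(t)$ on the trace class of $\cH$, the {\em dynamical map}.

As long as $\Phi(t)$ is invertible, it satisfies the
{\em time-convolutionless} (TCL) equation $\dot\Phi=L\Phi$, where
\begin{equation}
\label{TCL}
L(t)=\dot\Phi(t)\Phi(t)^{-1}=\sum_{n=1}^\infty\lambda^{2n}L_n(t).
\end{equation}
The coefficients $L_n$ are integrals of the ordered cumulants of
{\sc R.\,Kubo}~\cite{Kubo} and {\sc N.\,G.\,van Kampen}~\cite{vK}. The
first term gives the Redfield equation, and the series is a standard
tool for going beyond it (see \cite{CS}, \cite{BP}). At fixed $t$ it
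converges for small $\lambda$. However, even for integrable $C$ the
elementary bound on the radius shrinks like $t^{-1/2}$, while the
expansion is meant for long times. This leads to the problem treated
here: {\em for which baths does {\rm(\ref{TCL})} converge in a disc
independent of time?}

The weak coupling limit was justified by {\sc E.\,B.\,Davies}~\cite{Davies}.
For a fixed finite-level autonomous system in a thermal bath with analytic
form factors, resonance theory describes the dynamics at all times
({\sc V.\,Jak\v si\'c} and {\sc C.-A.\,Pillet}~\cite{JP},
{\sc M.\,Merkli}~\cite{Merkli}). {\sc A.\,Trushechkin}~\cite{Tru} proved
that each order of the long-time generator is finite if $C$ decays faster
than any power. The strongest result known to us for arbitrary systems is
due to {\sc J.\,Agerskov} and {\sc F.\,Nathan}~\cite{AN}. They asked how
accurate a time-local equation can be. For exponentially decaying $C$
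they obtained, by truncating an asymptotic expansion, an equation with
residual $O(e^{-\const/|\lambda|})$.

For algebraically decaying $C$, late-time growth of the $L_n$ was found
in \cite{Crowder}, \cite{Lampert}. Partial resummations led
{\sc L.\,Lampert} et al.~\cite{Lampert} to a coupling threshold for
exponentially decaying $C$, and {\sc D.\,Davidovi\'c}~\cite{Dav} to the
prediction that algebraic tails make $\Phi(t)$ singular.

Another line of work starts from a given memory kernel.
{\sc K.\,Nestmann, V.\,Bruch} and {\sc M.\,R.\,Wegewijs}~\cite{NBW}
observed that $L$ is a fixed point of a functional of this kernel.
{\sc K.\,Brandner}~\cite{Brandner} constructed a local generator and an
initial slip, and gave a condition for invertibility, for autonomous
matrix Volterra equations. He assumes an exponential bound on the kernel
and a free evolution slower than its decay. For equations with small
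delay see~\cite{Driver}.

We work directly with the model~(\ref{Ham}). In Sect.~\ref{Kernel} we
estimate its memory kernel. In Sect.~\ref{Generator} we prove
that~(\ref{TCL}) converges, uniformly in $t\geq0$ and in the system,
whenever
\begin{equation}
\label{Cond}
8|\lambda|^2\int_0^\infty\|C(t)\|\,e^{\beta t}\,dt<\beta
\qquad\mbox{for some }\beta>0 .
\end{equation}
Thus the residual of~\cite{AN} can be removed altogether. In
Sect.~\ref{Factor} we show that the generator forgets the initial time
and that, in the autonomous case, the dynamics is a semigroup with an
initial slip, up to a transient on the time scale of the bath. The
contraction and factorization arguments of these two sections are
time-dependent forms of those given for transfer functions by
{\sc R.\,Mennicken} and {\sc A.\,K.\,Motovilov}~\cite{MM}.

Sect.~\ref{Singular} contains the converse. For $m=1$ and a H\"older
continuous integrable $C$, exponential decay is equivalent to the
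existence of a radius of convergence common to all systems and all
times. In Sect.~\ref{Slow} we answer the question of~\cite{AN} for power
and stretched exponential tails, up to a logarithmic factor and up to a
constant in the exponent, respectively. In Sect.~\ref{KuboSec} we find
the exact common radius of convergence for unitary evolutions driven by
classical Ornstein--Uhlenbeck noise.

\section{Diagram expansion of the memory kernel}
\label{Kernel}

Maps on the trace class are measured in the induced norm, and integrals
and derivatives of operator functions are taken in the strong sense. We put
$$
c(t)=4\|C(t)\|,\qquad \hat f(x)=\int_0^\infty f(t)e^{xt}\,dt ,
$$
where $\|C(t)\|$ is the operator norm on $\C^m$.

A {\em diagram} $D$ of order $|D|=n$ consists of times
$t_1<\dots<t_{2n}$, its {\em ends}, and a partition of these into pairs.
By $dD$ we denote Lebesgue measure in the ends combined with summation
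over the partitions and over $n$. Equivalently, one integrates over $n$
labelled pairs and divides by $n!$. Let $\cD(s,t)$ be the set of
diagrams in $[s,t]$, the empty one included.

Write $S_a^+(t)\rho=S_a(t)\rho$, $S_a^-(t)\rho=-\rho S_a(t)$,
$C^+_{ab}=C_{ab}$ and $C^-_{ab}=\overline{C_{ab}}$. The Dyson series and
the Wick rule give
\begin{gather}
\label{Dyson}
\Phi(t)=\int_{\cD(0,t)}\lambda^{2|D|}\,\Pi(D)\,dD,\\
\nonumber
\Pi(D)=(-1)^n\sum_{\epsilon_i=\pm}\ \sum_{a_i}\
\Bigl[\prod_{(i,j)}C^{\epsilon_i}_{a_ja_i}(t_j-t_i)\Bigr]\,
S^{\epsilon_{2n}}_{a_{2n}}(t_{2n})\cdots S^{\epsilon_1}_{a_1}(t_1).
\end{gather}
The product runs over the pairs $(t_i,t_j)$, $i<j$, of $D$. In
Sects.~\ref{Kernel}--\ref{Factor} we use only the series~(\ref{Dyson}).
There $\lambda$ may be complex, and $C$ may be any locally integrable
matrix function on $(0,\infty)$. In particular, the logarithmic
singularity of the Drude--Lorentz correlation function at $t=0$ is allowed.

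\begin{lemma}\label{Weight}
One has $\|\Pi(D)\|\leq c(D)$, where $c(D)=\prod_{(i,j)}c(t_j-t_i)$.
\end{lemma}
\begin{proof}
We use the row and column argument known from non-commutative Khintchine
inequalities~\cite{Buchholz}. Fix one of the $4^n$ choices of signs and
let $\Pi_\epsilon$ be the corresponding term. For a bounded operator $O$
we have $\Tr(O\,\Pi_\epsilon\rho)=\pm\Tr(O'\rho)$. Here $O'$ is the sum
over the $a_i$ of the product of correlations times a word, in a fixed
order, in $O$ and the $S_{a_i}(t_i)$.

Read the word from the right. At the first member of a pair apply the
column $(S_a(t_i))_a:\cH\to\cH\otimes\C^m$, which creates a tensor
factor reserved for this pair. Apply to that factor the correlation
matrix of the pair, transposed or conjugated as required. At the second
member apply the row $\cH\otimes\C^m\to\cH$, which removes the factor.
The resulting product is $O'$. By~(\ref{Ham}) all rows and columns are
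contractions, so $\|O'\|\leq\|O\|\prod\|C(t_j-t_i)\|$.
\end{proof}

For $g\geq0$,
\begin{equation}
\label{All}
\int_{\cD(0,\tau)}g^{|D|}c(D)\,dD
=\exp\Bigl(g\int_0^\tau(\tau-s)c(s)\,ds\Bigr)\leq e^{g\hat c(0)\tau}.
\end{equation}
The equality shows that $\Phi(t)$ is entire in $\lambda^2$.

A non-empty diagram is {\em irreducible} if the intervals $[t_i,t_j]$
spanned by its pairs have a connected union. Let $K(t,s)$ be the
integral of $\lambda^{2|D|}\Pi(D)$ over the irreducible diagrams with
first end $s$ and last end $t$, these two ends being fixed. If $D_2$
lies entirely after $D_1$, then $\Pi(D_1\cup D_2)=\Pi(D_2)\Pi(D_1)$.
Splitting off the last irreducible component in~(\ref{Dyson}), we get the
Nakajima--Zwanzig equation
\begin{equation}
\label{NZ}
\dot\Phi(t)=\int_0^tK(t,s)\Phi(s)\,ds,\qquad\Phi(0)=I .
\end{equation}
Define $k_g(t-s)$ like $K(t,s)$, with the integrand $g^{|D|}c(D)$. Then
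$\|K(t,s)\|\leq k(t-s)$, where $k=k_{|\lambda|^2}$.

Until the end of Sect.~\ref{Factor} we assume that
$0<\hat c(\beta)<\infty$ for some $\beta>0$, and we set
\begin{equation}
\label{Par}
\lambda_0^2=\frac{\beta}{2\hat c(\beta)},\qquad
\theta=\frac{|\lambda|^2}{\lambda_0^2},\qquad
\mu=\beta-\lambda_0^2\,\hat c(0).
\end{equation}
Then $\beta/2\leq\mu\leq\beta$, and~(\ref{Cond}) means $\theta<1$.

\begin{lemma}\label{KernelBound}
If $\theta\leq1$, then $\hat k(\mu)\leq\theta\mu$.
\end{lemma}
\begin{proof}
Put $g=\lambda_0^2$. Since $k\leq\theta k_g$, it suffices to prove
$\hat k_g(\mu)\leq\mu$. We extract a spanning chain from each diagram
(cf.~\cite{DFP}).

Let $D$ be irreducible with first end $0$ and last end $\tau$, and let
$(0,r_1)$ be its first pair. If $r_j<\tau$, some pair has its ends on
opposite sides of $r_j$. Choose such a pair with the largest right end,
and call that end $r_{j+1}$. The process stops at $r_p=\tau$. The
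diagram is determined by the chosen pairs together with the remaining
ones, which form an element of $\cD(0,\tau)$.

Drop all other restrictions. By~(\ref{All}) the remaining pairs
contribute at most $e^{g\hat c(0)\tau}$, which turns the weight
$e^{\mu\tau}$ into $e^{\beta\tau}$. The first pair then contributes
$g\hat c(\beta)=\beta/2$. A pair producing the increment $x=r_{j+1}-r_j$
has length greater than $x$. Hence each later pair of the chain
contributes at most
$$
g\int_0^\infty e^{\beta x}\int_x^\infty c(s)\,ds\,dx=\frac12-q,
\qquad q=\frac{g\hat c(0)}{\beta}\in\Bigl[0,\frac12\Bigr].
$$
Summing over $p$ gives
$\hat k_g(\mu)\leq\beta/(1+2q)\leq\beta(1-q)=\mu$.
\end{proof}

\section{The equation for the generator and its solution}
\label{Generator}

Let $t_0=0$ or $t_0=-\infty$. Denote by $\cY$ the Banach space, with the
supremum norm, of bounded strongly continuous functions on $[0,\infty)$
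or on $\R$, respectively, whose values are operators on the trace class.
For $Y\in\cY$ let $V_Y(t,s)$ be the propagator of $\dot x=Y(t)x$. It is
defined for both orders of $t$ and $s$. If $\|Y\|,\|Y'\|\leq r$, then
\begin{equation}
\label{Prop}
\begin{gathered}
\|V_Y(t,s)\|\leq e^{r|t-s|},\\
\|V_Y(t,s)-V_{Y'}(t,s)\|\leq|t-s|\,e^{r|t-s|}\,\|Y-Y'\| .
\end{gathered}
\end{equation}
Consider the fixed point equation of~\cite{NBW},
\begin{equation}
\label{Fix}
Y(t)=\int_{t_0}^tK(t,s)\,V_Y(s,t)\,ds .
\end{equation}

Let $\theta<1$. By Lemma~\ref{KernelBound} we have
$\hat k(\theta\mu)\leq\theta\mu$. So there is $r\in[0,\theta\mu]$ with
$\hat k(r)=r$. Since $\hat k$ is convex,
\begin{equation}
\label{Slope}
\hat k'(r)\leq\frac{\hat k(\mu)-\hat k(r)}{\mu-r}
\leq\frac{\theta\mu-r}{\mu-r}\leq\theta .
\end{equation}

\begin{theorem}\label{Conv}
Let $|\lambda|<\lambda_0$. For every system, Eq.~{\rm(\ref{Fix})} has
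exactly one solution with $\|Y\|\leq r$, and the iterations starting
from $0$ converge to it with ratio $\theta$. The map $\Phi(t)$ is
invertible for all $t\geq0$, and the solution for $t_0=0$ is the TCL
generator $L$. Moreover,
\begin{equation}
\label{Coef}
\sup_{t\geq0}\|L_n(t)\|\leq\beta\lambda_0^{-2n},\qquad
\sup_{t\geq0}\Bigl\|L(t)-\sum_{n=1}^N\lambda^{2n}L_n(t)\Bigr\|
\leq\frac{\beta\,\theta^{N+1}}{1-\theta}.
\end{equation}
The solution for $t_0=-\infty$, denoted by $G$, has an expansion obeying
the same bounds on $\R$.
\end{theorem}
\begin{proof}
Let $F(Y)$ be the right-hand side of~(\ref{Fix}). If the ends of the
diagrams are measured from $t$, the correlation factors do not depend on
$t$. So $F(Y)$ is strongly continuous by dominated convergence.
By~(\ref{Prop}) and~(\ref{Slope}), on the ball $\|Y\|\leq r$ we have
$$
\|F(Y)\|\leq\hat k(r)=r,\qquad
\|F(Y)-F(Y')\|\leq\hat k'(r)\|Y-Y'\|\leq\theta\|Y-Y'\| .
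$$
This proves the first assertion.

Let $t_0=0$. Multiplying~(\ref{Fix}) on the right by $V_Y(t,0)$, we see
that $V_Y(t,0)$ solves~(\ref{NZ}). This Volterra equation has only one
solution. Therefore $\Phi(t)=V_Y(t,0)$ is invertible and $Y=L$.

Fix $\theta<1$. The same ball and contraction constant serve for all
complex $\lambda$ with $|\lambda|^2\leq\theta\lambda_0^2$. There $F$ is
a norm convergent power series in $\lambda^2$ and $Y$. Hence the
iterations, and their uniform limit, are holomorphic $\cY$-valued
functions of $\lambda^2$. As $\theta$ is arbitrary, the solution is
holomorphic for $|\lambda|<\lambda_0$. It is bounded by $\beta$ and
vanishes at $\lambda=0$. Cauchy's inequalities give~(\ref{Coef}) for
both values of $t_0$.
\end{proof}

The radius $\lambda_0$ does not depend on the dimension of $\cH$, on the
Bohr frequencies or on the driving. For independent identical baths and
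the normalization~(\ref{Ham}) it does not depend on $m$ either.

\section{Factorization and the Markovian regime}
\label{Factor}

Let $Y$ be either of the solutions $L$ and $G$. Put $V=V_Y$ and
$$
W(t,s)=\int_{t_0}^sK(t,s')\,V(s',s)\,ds',\qquad 0\leq s\leq t .
$$
The next lemma says that $d/dt-Y$ is a right factor of the
integro-differential operator in~(\ref{NZ}).

\begin{lemma}\label{Factorization}
Let $\Psi$ be strongly continuously differentiable on $[0,\infty)$, and
let $R=\dot\Psi-Y\Psi$. Then
\begin{equation}
\label{Fact}
\dot\Psi(t)-\int_0^tK(t,s)\Psi(s)\,ds
=R(t)+\int_0^tW(t,s)R(s)\,ds+W(t,0)\Psi(0).
\end{equation}
Furthermore, $\|W(t,s)\|\leq w(t-s)$ with a function $w$ satisfying
$w(x)\leq\theta\mu e^{-\mu x}$ and $\hat w(\mu)\leq\theta$.
\end{lemma}
\begin{proof}
We have $\partial_s[V(s',s)\Psi(s)]=V(s',s)R(s)$. With
$s'_+=\max(s',0)$ this gives
$$
V(s',t)\Psi(t)=V(s',s'_+)\Psi(s'_+)+\int_{s'_+}^tV(s',s)R(s)\,ds .
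$$
Multiply by $K(t,s')$ and integrate over $t_0<s'<t$. By~(\ref{Fix}) the
left-hand side becomes $Y\Psi=\dot\Psi-R$, and~(\ref{Fact}) follows.

Take $w(x)=\int_x^\infty k(\tau)e^{r(\tau-x)}d\tau$. Then
$w(x)e^{\mu x}\leq\hat k(\mu)\leq\theta\mu$, and $\hat w(\mu)$ equals
the difference quotient in~(\ref{Slope}).
\end{proof}

\begin{theorem}\label{Markov}
Let $|\lambda|<\lambda_0$. For every system there is a bounded operator
$Z$ such that, for all $t\geq0$,
$$
\|\dot\Phi(t)-G(t)\Phi(t)\|\leq\frac{\theta\beta\,e^{-\beta t/2}}{1-\theta},
\qquad
\|\Phi(t)-V_G(t,0)Z\|\leq\frac{\theta\,e^{-\beta t/2}}{(1-\theta)^2}.
$$
If the system is autonomous and $\cU_t\rho=e^{-\ri tH}\rho\,e^{\ri tH}$,
then $\cU_tV_G(t,0)$ is the one-parameter group generated by
$-\ri[H,\cdot\,]+G(0)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{Factorization} with $Y=G$ and $\Psi=\Phi$. The
left-hand side of~(\ref{Fact}) vanishes. So the supremum $M$ of
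$e^{\mu t}\|R(t)\|$ over any interval $[0,T]$ satisfies
$M\leq\theta\mu+\theta M$. Hence
$\|R(t)\|\leq\theta\mu(1-\theta)^{-1}e^{-\mu t}$, which implies the
first estimate. Put $Z=I+\int_0^\infty V_G(0,s)R(s)\,ds$. Then
$$
\Phi(t)-V_G(t,0)Z=-\int_t^\infty V_G(t,s)R(s)\,ds .
$$
The second estimate follows from~(\ref{Prop}) and
$\mu-r\geq(1-\theta)\mu$.

In the autonomous case $K(t+h,s+h)=\cU_{-h}K(t,s)\,\cU_h$. Uniqueness in
Theorem~\ref{Conv} gives $G(t)=\cU_{-t}G(0)\,\cU_t$, and this is the
last assertion.
\end{proof}

Neither estimate contains a time-independent remainder. We do not claim
that $G$ has the Lindblad form.

\section{Singularities of the dynamical map}
\label{Singular}

In this section and the next, $m=1$, $\lambda$ is real and
$$
C(t)=\int_\R e^{-\ri\omega t}\,d\nu(\omega)
$$
with a finite positive measure $\nu\neq0$. We realize $B(t)$ as the
field operator $a(e^{\ri\omega t})+a^*(e^{\ri\omega t})$ in the Fock
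space over $L_2(\nu)$, with vacuum $\Omega$. The $n$-th term of a Dyson
series applied to $e\otimes\Omega$ has at most $n$ quanta and norm
$O(\const^n/\sqrt{n!})$. So these series converge and solve the
Schr\"odinger equation.

Let $e_0,\dots,e_3$ be the standard basis of $\C^4$, and let $A$ be a
$2\times2$ matrix acting on the span of $e_1,e_2$. For Hermitian $A$ we
consider the autonomous system
\begin{equation}
\label{Four}
H=0\oplus A\oplus0,\qquad S=|e_0\rangle\langle e_1|+|e_1\rangle\langle e_0| .
\end{equation}

\begin{theorem}\label{Converse}
Let $|C(t)-C(s)|\leq\const\,|t-s|^\alpha$ for some $\alpha\in(0,1]$, and
let $\nu$ have a non-zero absolutely continuous part. Suppose that, for
one value $\lambda\neq0$, the map $\Phi(t)$ of the
system~{\rm(\ref{Four})} is invertible for all Hermitian $A$ and all
$t\geq0$. Then $C(t)$ decays exponentially.
\end{theorem}

The condition on $\nu$ holds for every integrable $C$. The proof uses
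two lemmas about one scalar function. For an arbitrary complex $A$ put
$\kappa_A(\tau)=\langle e_1,e^{-\ri\tau A}e_1\rangle$ and
\begin{equation}
\label{u}
u(t,A)=\sum_{n=0}^\infty(-\lambda^2)^n\!\!\!
\int\limits_{0<t_1<\dots<t_{2n}<t}\!\!\!
\langle B(t_{2n})\cdots B(t_1)\rangle
\prod_{j=1}^n\kappa_A(t_{2j}-t_{2j-1})\,dt_1\cdots dt_{2n}.
\end{equation}
The correlation here is bounded by $(2n-1)!!\,C(0)^n$. Hence $u$ is
jointly continuous, and entire in $A$.

Let $\psi$ solve $\ri\dot\psi=(H+\lambda S\otimes B(t))\psi$ with
$\psi(0)=e_0\otimes\Omega$. Then
$u(t,A)=\langle\psi(0),\psi(t)\rangle$ and
$\frac{d}{dt}\|\psi\|^2=2\langle\psi,(\Img H)\psi\rangle$. Therefore
\begin{equation}
\label{Contr}
|u(t,A)|\leq1\qquad\mbox{if}\quad\Img A=(A-A^*)/2\ri\leq0 .
\end{equation}
For Hermitian $A$ we have $S(t)e_3=0$ and
$S(t_2)S(t_1)e_0=\kappa_A(t_2-t_1)e_0$. So
\begin{equation}
\label{Eig}
\Phi(t)\,|e_0\rangle\langle e_3|=u(t,A)\,|e_0\rangle\langle e_3| .
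\end{equation}

\begin{lemma}\label{ZeroFree}
If $u(t,A)\neq0$ for all $t\geq0$ and all Hermitian $A$, then the same
is true for all $A$ with negative definite $\Img A$.
\end{lemma}
\begin{proof}
Write $A=A_1-\ri A_2$ with $A_1$ Hermitian and $A_2>0$. Put
$A(z)=A_1+zA_2$ and let $z\to\infty$ in the half-plane $\Img z\leq0$.
The matrices $e^{-\ri\tau A(z)}$, $\tau\geq0$, are contractions. Thus
$|\kappa_{A(z)}|\leq1$ and
$$
\Bigl|\int_0^\tau\kappa_{A(z)}(s)\,ds\Bigr|\leq2\|A(z)^{-1}\|\to0 .
$$
Fix $T$. Testing on indicators of boxes shows that, for $n\geq1$, the
function $\prod_j\kappa_{A(z)}(\tau_j)$ tends to zero weakly$^*$ in
$L_\infty([0,T]^n)$. The $n$-th term of~(\ref{u}) pairs this function
with an element of $L_1$ which depends continuously on $t\in[0,T]$. The
terms have a summable majorant. Hence $u(t,A(z))\to1$ uniformly on
$[0,T]$.

Consequently, $u(t,A(z))$ does not vanish on the boundary of a large
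lower half-disc for any $t\in[0,T]$. By the argument principle, the
number of zeros inside does not depend on $t$. At $t=0$ there are none.
It remains to take $z=-\ri$.
\end{proof}

Let $u_0(t)$ be the series~(\ref{u}) with $\kappa_A(\tau)=e^{-\tau}$.

\begin{lemma}\label{Decay}
If $\lambda\neq0$ and $\nu$ has a non-zero absolutely continuous part,
then $u_0(t)=O(e^{-\gamma t})$ for some $\gamma>0$.
\end{lemma}
\begin{proof}
Cut the line at the points of a Poisson process of rate one. Let
$\eta(s)$ take independent symmetric values $\pm1$ on the resulting
intervals. For ordered times,
$\E\,\eta(t_1)\cdots\eta(t_{2n})=\prod_je^{-(t_{2j}-t_{2j-1})}$.
Inserting this in~(\ref{u}) and using the Wick rule, we get
$$
u_0(t)=\E\exp\Bigl(-\lambda^2\iint_{0<s'<s<t}\eta(s)\eta(s')C(s-s')\,ds'ds\Bigr).
$$
Choose a function $J$, not almost everywhere zero, with
$0\leq J\leq1/2\pi$ and $J\,d\omega\leq d\nu$. Define a seminorm by
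$$
\|f\|_J^2=\int\Bigl|\int f(s)e^{\ri\omega s}ds\Bigr|^2J(\omega)\,d\omega
\leq\|f\|_{L_2}^2 .
$$
Then $|u_0(t)|\leq\E\,e^{-\lambda^2X^2/2}$ with
$X=\|\eta\,1_{[0,t]}\|_J$.

Call an interval between consecutive Poisson points {\em good} if it
lies in $[0,t]$ and its length is between $1$ and $3$. The seminorm of
the indicator of an interval is a positive continuous function of the
length alone. So its square is at least some $b>0$ for all good
intervals. A block $[3l,3l+3]\subset[0,t]$ contains a good interval if
there are Poisson points in both of its outer thirds and none in the
middle one. These events are independent and have the same probability
$p>0$. Hence the number $n$ of good intervals is at least $pt/6$, except
on an event whose probability is exponentially small in $t$.

Condition on the Poisson points and on the signs of all the other
intervals. As a function of the $n$ remaining signs, $X$ is convex and
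$\sqrt3$-Lipschitz, and $\E X^2\geq bn$. Talagrand's inequality
\cite[Corollary~4.10]{Ledoux} states that a convex $\ell$-Lipschitz
function of independent variables with values in $[-1,1]$ deviates from
its median $M$ by at least $x$ with probability at most
$4e^{-x^2/16\ell^2}$. Thus $\E(X-M)^2\leq192$, so that
$M\geq\sqrt{bn}-14$. Taking $x=M/2$, we obtain
$$
\E\,e^{-\lambda^2X^2/2}\leq4e^{-M^2/192}+e^{-\lambda^2M^2/8}.
$$
For $n\geq pt/6$ this is exponentially small in $t$.
\end{proof}

\begin{proof}[ of Theorem~\ref{Converse}]
Fix $t\geq1$ and $x\in\R$, and put
$$
A_\zeta=\begin{pmatrix}-\ri&\zeta\\ \zeta&\omega\end{pmatrix},
\qquad\omega=x-\frac{\ri}{t},\qquad\zeta\in\C .
$$
For $|\zeta|<t^{-1/2}$ the matrix $\Img A_\zeta$ is negative definite.
By~(\ref{Contr}), (\ref{Eig}) and Lemma~\ref{ZeroFree}, the function
$-\log|u(t,A_\zeta)|$ is non-negative and harmonic in this disc. At the
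center $u=u_0(t)$. Harnack's inequality gives
$|u(t,A_\zeta)|\leq|u_0(t)|^{1/3}$ for $|\zeta|=t^{-1/2}/2$. Hence the
coefficient $v$ of $\zeta^2$ in $u(t,A_\zeta)$ satisfies
\begin{equation}
\label{Harnack}
|v|\leq4t\,|u_0(t)|^{1/3}\qquad\mbox{for all }x\in\R .
\end{equation}

We now recover $C(t)$ from $v$. We have
$$
\kappa_{A_\zeta}(\tau)=e^{-\tau}\Bigl(1-\zeta^2\iint_{0<s<s'<\tau}
e^{(1-\ri\omega)(s'-s)}\,ds\,ds'\Bigr)+O(\zeta^4).
$$
Substitution in~(\ref{u}) yields
$v=\iint_{0<s<s'<t}p(s,s')\,e^{-\ri\omega(s'-s)}\,ds\,ds'$, where
$$
p(s,s')=-\sum_{n=1}^\infty(-\lambda^2)^n\sum_{j=1}^n
\int\langle B(t_{2n})\cdots B(t_1)\rangle\,
e^{s'-s-\sum_l(t_{2l}-t_{2l-1})}\,dt_1\cdots dt_{2n}.
$$
The last integral is over ordered times in $[0,t]$ with
$t_{2j-1}<s<s'<t_{2j}$. These domains are disjoint for different $j$.
All the $t_i$ lie in $[0,s]\cup[s',t]$, a set of length $y=t-(s'-s)$,
and the exponential factor lies between $e^{-y}$ and $1$. So the $n$-th
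term is bounded by $(\lambda^2C(0)y^2/2)^n/n!$. In the first term
$|t_2-t_1-t|\leq y$. Therefore, for $y\leq1$,
$$
p(s,s')=\lambda^2s(t-s')\bigl(C(t)+O(y^\alpha)\bigr)+O(y^4),
$$
with constants independent of $t$. Integrating over $0<s<y$ at fixed
$y$, we find
$$
v=e^{-\ri\omega t}\int_0^tP(y)\,e^{y/t}\,e^{\ri xy}\,dy,\qquad
P(y)=\frac{\lambda^2y^3}{6}\bigl(C(t)+O(y^\alpha)\bigr)\quad(y\leq1),
$$
where $P$ does not depend on $x$.

For $0<\delta\leq1$ the function $(1-|y|/\delta)_+$ is the Fourier
transform of a probability measure. Since $|e^{-\ri\omega t}|=1/e$,
averaging~(\ref{Harnack}) over $x$ gives
$$
\Bigl|\int_0^\delta P(y)\,e^{y/t}\,(1-y/\delta)\,dy\Bigr|
\leq4et\,|u_0(t)|^{1/3}.
$$
It follows that
$|C(t)|\leq\const\,\bigl(\delta^\alpha+\delta^{-4}t\,|u_0(t)|^{1/3}\bigr)$.
Now apply Lemma~\ref{Decay} and take $\delta=e^{-\gamma t/24}$.
\end{proof}

\begin{corollary}\label{Criterion}
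Let $C$ be uniformly H\"older continuous, and let $\nu$ have a non-zero
absolutely continuous part. The following are equivalent.

{\rm(i)} $C(t)$ decays exponentially.

{\rm(ii)} There is $\lambda\neq0$ at which the series~{\rm(\ref{TCL})}
converges uniformly in $t\geq0$ for every system.

{\rm(iii)} There is $\lambda\neq0$ at which $\Phi(t)$ is invertible for
all $t\geq0$ and every autonomous four-level system.
\end{corollary}
\begin{proof}
Theorem~\ref{Conv} shows that (i) implies (ii). If (ii) holds, the series
converges absolutely and uniformly at $\lambda/2$. Multiplication of
power series gives $\dot\Phi=L\Phi$ there with a continuous $L$, and
(iii) follows. Theorem~\ref{Converse} shows that (iii) implies (i).
\end{proof}

\begin{remark}\rm
Condition (i) forces $\nu$ to have a real analytic density on $\R$. So it
fails for every bath at zero temperature, where $\nu$ is carried by a
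half-line. For the Ohmic, sub-Ohmic and super-Ohmic correlations
$C(t)=(1+\ri t)^{-1-s}$, $s>0$, singular dynamical maps therefore occur
at every non-zero coupling. The matrix $A$ may depend on $\lambda$. We
do not prove the prediction of~\cite{Dav} for the two-level spin-boson
model itself.
\end{remark}

\section{Time-local equations for slowly decaying correlations}
\label{Slow}

Let $C$ be as at the beginning of Sect.~\ref{Singular}, and integrable.
The best residual that can be guaranteed for all systems, including
driven ones, is
$$
\varepsilon(\lambda)=\sup_{\rm systems}\ \sup_{t\geq0}\
\inf_{\|Y\|\leq1}\|\dot\Phi(t)-Y\Phi(t)\| .
$$
The restriction on $Y$ is mild, since the natural size of a generator is
$\lambda^2$. For exponentially decaying $C$, Theorem~\ref{Conv} gives
$\varepsilon(\lambda)=0$ at small $\lambda$.

\begin{theorem}\label{Accuracy}
{\rm(a)} Let $T>0$ and $0<\beta\leq1$ satisfy
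$$
\lambda^2\int_0^Tc(\tau)e^{\beta\tau}d\tau\leq\frac\beta4,\qquad
\delta:=\lambda^2\int_T^\infty c(\tau)\,d\tau\leq\frac\beta2 .
$$
Then $\varepsilon(\lambda)\leq3\delta$.

{\rm(b)} There are $b,M>0$, depending only on $C$, such that for
$0<|\lambda|\leq1$ and all $T>0$
$$
\varepsilon(\lambda)\geq
b\lambda^2\int_T^{T+\lambda^{-2}}|C(\tau)|\,d\tau-Me^{-b\lambda^2T}.
$$
\end{theorem}
\begin{proof}
(a) Call a pair {\em short} if its length is at most $T$, and {\em long}
otherwise. Sects.~\ref{Kernel}--\ref{Factor} apply to the function
$C\,1_{[0,T]}$, with $\theta\leq1/2$. Let $K^T$, $k^T$ and $L^T$ be the
corresponding objects, so that $\|L^T\|\leq1$. We claim that the true
map $\Phi$ satisfies
\begin{equation}
\label{Defect}
\Bigl\|\dot\Phi(t)-\int_0^tK^T(t,s)\Phi(s)\,ds\Bigr\|\leq(1+\theta)\delta .
\end{equation}
Given this, apply Lemma~\ref{Factorization} with $t_0=0$, where
$W(t,0)=0$ and $\hat w(0)\leq\theta$. It yields
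$\|\dot\Phi-L^T\Phi\|\leq(1+\theta)\delta/(1-\theta)\leq3\delta$.

The derivative $\dot\Phi(t)$ is the integral over the diagrams with last
end $t$. If the pair ending at $t$ is long, put $s=t$. Otherwise let
$[s,t]$ be the last component of the union of the intervals spanned by
the short pairs. Let $D'$ consist of the pairs whose right end lies in
$[s,t]$. For fixed $D'$ the other pairs form an arbitrary element of
$\cD(0,s)$.

Fix also the signs at the ends of $D'$, and integrate over the other
pairs. Apart from the scalar factors belonging to $D'$, the Wick rule
identifies the result. It is the partial trace of the full unitary
evolution on $[0,s]$, with the contractions $S^{\epsilon_i}(t_i)$
inserted at the ends of $D'$ before $s$, followed by the contractions at
the other ends of $D'$. This map has norm at most one. Summing over the
signs, we see that $D'$ contributes at most $\lambda^{2|D'|}c(D')$.

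The case $s=t$ thus contributes at most $\delta$. In the other case,
$D'$ consists of an irreducible diagram of short pairs on $[s,t]$ and of
$q\geq0$ long pairs ending in $(s,t)$. The terms with $q=0$ give the
integral in~(\ref{Defect}). Since $\delta\leq\mu$, the terms with
$q\geq1$ are bounded in total by
$$
\int_0^\infty k^T(\tau)(e^{\delta\tau}-1)\,d\tau
\leq\frac\delta\mu\int_0^\infty k^T(\tau)e^{\mu\tau}d\tau\leq\theta\delta .
$$
This proves~(\ref{Defect}).

(b) For real $f$ put $\|f\|_C^2=\iint f(s)f(s')C(s-s')\,ds\,ds'$. Let
$\ell=\lambda^{-2}$ and $t=\ell+T$. On $[0,\ell]$ let $f(s)$ be the sign
of the real or of the imaginary part of $C(t-s)$, and let $f=0$
elsewhere. For one of the two choices,
$$
\Bigl|\int C(t-s)f(s)\,ds\Bigr|\geq\frac12\int_T^t|C(\tau)|\,d\tau .
$$
Also $\lambda^2\|f\|_C^2\leq\|C\|_{L_1(\R)}$. Put
$h(s)=\cos(\omega(s-\ell))\,1_{[\ell,t]}(s)$ with $\omega\neq0$. As
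$T\to\infty$, the ratio $\|h\|_C^2/T$ tends to
$\frac12\int_\R C(\tau)\cos\omega\tau\,d\tau$. We fix $\omega$ so that
this limit is positive. Then $\|h\|_C^2\geq b'T-M'$ with $b'>0$.

With $S$ as in~(\ref{Four}), take
$S(s)=f(s)S+h(s)|e_0\rangle\langle e_0|$ for $s<t$, and $S(t)=S$. This
function is an almost everywhere limit of continuous systems with the
same value at $t$. By dominated convergence in the diagram integrals for
$\Phi(t)$ and $\dot\Phi(t)$, it may be used to bound
$\varepsilon(\lambda)$ from below.

Let $U(f)$ be the time-ordered exponential of $-\ri\lambda\int fB$. At
time $t$ the vector $e_0\otimes\Omega$ has evolved into
$$
\tfrac12\,e_0\otimes\bigl(U(h+f)+U(h-f)\bigr)\Omega
+\tfrac12\,e_1\otimes\bigl(U(f)-U(-f)\bigr)\Omega .
$$
By the Wick rule, $\langle U(f)\rangle$ is even in $f$ and has modulus
$e^{-\lambda^2\|f\|_C^2/2}$, and
$\langle B(t)U(f)\rangle=-\ri\lambda\langle U(f)\rangle\int C(t-s)f(s)\,ds$.
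For $\rho=|e_0\rangle\langle e_3|$ we conclude that
$$
\|\Phi(t)\rho\|\leq\max_\pm e^{-\lambda^2\|h\pm f\|_C^2/2},\qquad
\|\dot\Phi(t)\rho\|\geq\frac{\lambda^2}{2}\,e^{-\lambda^2\|f\|_C^2/2}
\int_T^t|C(\tau)|\,d\tau .
$$
Since $\|h\pm f\|_C^2\geq\frac12\|h\|_C^2-\|f\|_C^2$, assertion (b) follows.
\end{proof}

\begin{corollary}\label{Tails}
Let $\lambda\to+0$. If $|C(t)|\asymp t^{-p}$ for large $t$, with $p>1$, then
$$
\const\,\lambda^{2p}\,|\log\lambda|^{-p}\leq\varepsilon(\lambda)
\leq\const\,\lambda^{2p}
$$
with positive constants. If $-\log|C(t)|\asymp t^\sigma$ for large $t$,
with $0<\sigma<1$, then
$-\log\varepsilon(\lambda)\asymp\lambda^{-2\sigma/(1-\sigma)}$.
\end{corollary}
\begin{proof}
In the first case use (a) with $\beta=8\lambda^2\hat c(0)$ and
$T=\beta^{-1}\log2$. Use (b) with $T=N\lambda^{-2}|\log\lambda|$, where
$N$ is a large constant.

In the second case choose $a>0$ such that
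$I_a=\int_0^\infty c(\tau)e^{a\tau^\sigma}d\tau$ is finite. Use (a) with
$\beta=4\lambda^2I_a$ and $T=(a/\beta)^{1/(1-\sigma)}$. Then
$\beta\tau\leq a\tau^\sigma$ on $[0,T]$ and
$\delta\leq\lambda^2I_ae^{-aT^\sigma}$. Use (b) with
$T=N\lambda^{-2/(1-\sigma)}$ and a large $N$.
\end{proof}

For example, the Ohmic bath at zero temperature has
$\varepsilon(\lambda)=\lambda^{4+o(1)}$.

\section{The critical Kubo number}
\label{KuboSec}

We finish with the classical setting of \cite{Kubo} and \cite{vK}. In a
Hilbert space $X$ consider the equation
\begin{equation}
\label{SDE}
\dot x=-\ri\lambda\sum_{a=1}^m\xi_a(t)M_a(t)\,x,\qquad
\sum_{a=1}^mM_a(t)^2\leq I .
\end{equation}
The $M_a(t)$ are self-adjoint and strongly continuous. The $\xi_a$ are
independent centered Gaussian processes with covariance $e^{-|t-s|}$. In
these units $\lambda$ is the Kubo number, that is, the amplitude of the
noise times its correlation time. Now $\Phi(t)$ denotes the mean of the
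propagator of~(\ref{SDE}), and the $L_n$ are again defined
by~(\ref{TCL}).

\begin{theorem}\label{KuboThm}
For every equation~{\rm(\ref{SDE})} and all $t\geq0$ one has
$\|L_n(t)\|\leq4^n/2$. Thus for $|\lambda|<1/2$ the
series~{\rm(\ref{TCL})} converges uniformly in time, and $\Phi(t)$ is
always invertible. For every $\lambda>1/2$ there are $m$ and constant
matrices $M_a$ for which $\Phi(t)$ is singular at some time.
\end{theorem}
\begin{proof}
We apply an invariant cone argument to the Hermite hierarchy
(see~\cite{TK}). Let $b_a$ be the annihilation operators and $\cN$ the
number operator in the Fock space over $\C^m$. Put
$P(t)=\sum_aM_a(t)\otimes b_a^*$. Consider the equation
$$
\dot\psi=-\cN\psi-\ri\lambda(P+P^*)\psi,\qquad\psi(0)=x\otimes\Omega,
$$
compressed to the vectors $\psi=(\psi_0,\dots,\psi_N)$ with at most $N$
quanta. Write $\psi_0(t)=\Phi_N(t)x$. For $t>s$, the vacuum contraction
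of $e^{-t}b_a+e^tb_a^*$ with $e^{-s}b_a+e^sb_a^*$ is $e^{-(t-s)}$. So by
the Wick rule $\Phi_N$ and $\Phi$ have the same Taylor coefficients up to
the order $\lambda^{2N}$.

Let $\lambda=\lambda_1+\ri\lambda_2$ with $|\lambda|\leq1/2$. Put
$x_n=\|\psi_n\|$, $w_n=\langle\psi_{n+1},P\psi_n\rangle$ and
$Q=x_0^2-\sum_{n\geq1}x_n^2$. The Cauchy--Schwarz inequality gives
$|w_n|\leq\sqrt{n+1}\,x_nx_{n+1}$. Differentiation gives
$$
\tfrac12(\dot Q+Q)=\tfrac12x_0^2+\sum_{n\geq1}\bigl(n-\tfrac12\bigr)x_n^2
-2\lambda_1\Img w_0-2\lambda_2\sum_{n\geq1}\Real w_n .
$$
We use the bounds
$$
2|\lambda_1w_0|\leq\tfrac12x_0^2+2\lambda_1^2x_1^2,\qquad
2|\lambda_2w_n|\leq2\lambda_2^2x_n^2+\tfrac{n+1}{2}\,x_{n+1}^2 .
$$
They leave $x_1^2$ with the coefficient $\frac12-2|\lambda|^2\geq0$, and
$x_n^2$, $n\geq2$, with the coefficient
$\frac{n-1}{2}-2\lambda_2^2\geq0$. Hence $Q(t)\geq e^{-t}\|x\|^2$.

In particular $\|\Phi_N(t)x\|\geq e^{-t/2}\|x\|$. A norm continuous path
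which starts at $I$ and obeys such a lower bound consists of invertible
operators. Also $x_1\leq x_0$, so that
$\|\dot\psi_0\|\leq|\lambda|x_1\leq x_0/2$. Thus
$\dot\Phi_N\Phi_N^{-1}$ is holomorphic and bounded by $1/2$ in the disc
$|\lambda|<1/2$. Cauchy's inequalities give $\|L_n(t)\|\leq4^n/2$ for
$n\leq N$, and $N$ is arbitrary. The sum $L$ of the series satisfies
$\dot\Phi=L\Phi$, so $\Phi(t)$ is invertible.

For the last assertion take anticommuting Hermitian matrices
$\Gamma_0,\dots,\Gamma_m$ with $\Gamma_a^2=I$. Let $X$ be the space of
matrices with the Hilbert--Schmidt norm, and put
$M_a=\frac12m^{-1/2}[\Gamma_a,\cdot\,]$ for $1\leq a\leq m$. Then
$\|M_a\|\leq m^{-1/2}$ and $M_bM_a\Gamma_0=m^{-1}\delta_{ab}\Gamma_0$.
Therefore $\Phi(t)\Gamma_0=\varphi_m(t)\Gamma_0$ with the real function
$$
\varphi_m(t)=\sum_{n=0}^\infty(-\lambda^2)^n\!\!\!
\int\limits_{0<t_1<\dots<t_{2n}<t}\!\!\!
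\E\prod_{j=1}^n\Bigl(\frac1m\sum_{a=1}^m\xi_a(t_{2j})\xi_a(t_{2j-1})\Bigr)
\,dt_1\cdots dt_{2n}.
$$
In the Wick expansion of the expectation, the pairing
$(1,2),(3,4),\dots$ gives $\prod_je^{-(t_{2j}-t_{2j-1})}$. Every other
pairing gives at most $1/m$. So $\varphi_m(t)\to\varphi(t)$ as
$m\to\infty$, where
$$
\ddot\varphi+\dot\varphi+\lambda^2\varphi=0,\qquad
\varphi(0)=1,\quad\dot\varphi(0)=0 .
$$
For $\lambda>1/2$ the function $\varphi$ takes negative values. Hence
$\varphi_m$ has a zero when $m$ is large.
\end{proof}

\begin{remark}\rm
The last example is the model~(\ref{Ham}) with $S_a=m^{-1/2}\Gamma_a$
and $C(t)=\frac14e^{-|t|}I$. For this bath, (\ref{Par}) with $\beta=1/2$
gives $\lambda_0=1/(2\sqrt2)$ for every $m$. So the general radius in
Theorem~\ref{Conv} cannot be enlarged by a factor greater than $\sqrt2$.
\end{remark}

\bigskip
\noindent{\small AMS Classification Numbers: Primary 81S22;
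Secondary 45D05, 47A56, 60H25.}

\end{document}
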